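\documentclass[12pt,reqno]{amsart}

\usepackage{a4,amsmath,amssymb,url}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\kN}[2]{\,{}_{#1} #2}
\newcommand{\Alt}{\mathrm{Alt}}
\setenumerate{label=\textup{(\roman*)}, ref=\roman*, leftmargin=10mm}


\begin{document}

\title[Nilpotent quotients of subdirect products]{Subdirect products of perfect groups have nilpotent quotients of every class: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of Kearnes, Mayr and Ru\v{s}kuc on quotients of subdirect products of perfect groups, and simpler examples to which it applies. We also show that $n$ perfect factors suffice for a quotient of class $n-1$, which answers a question of theirs.
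\end{abstract}

\maketitle

\section{Introduction}

We call $S\leq G_1\times\dots\times G_n$ \emph{subdirect} if all $n$ coordinate projections of $S$ are onto. Holt asked in 2017 whether such a group can have a non-abelian solvable quotient when the $G_i$ are perfect. Kearnes, Mayr and Ru\v{s}kuc~\cite{KMR} showed that solvable quotients are nilpotent of class less than $n$, and that every class occurs for some $n$. Their main result \cite[Theorem~4.2]{KMR} obtains a quotient of class $d$ from an explicit subdirect subgroup of $G^{2^d}$, whenever $G$ has a suitable normal subgroup. Examples with nilpotent factors in place of perfect ones go back to Khukhro~\cite{Kh} and Gorchakov~\cite{Go}. Gorchakov needs only $d+1$ factors, and the Addendum to~\cite{KMR} leaves open whether $2^d$ can be lowered for perfect factors.

The proof in~\cite{KMR} determines the lower central series of the subdirect product term by term, by a case analysis resting on consequences of the Three Subgroup Lemma. In this note we use a single normal subgroup, the normal closure of the diagonal, and take commutators only with generators. No commutator estimate is then needed beyond the definitions, and $G$ need not be perfect.

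Section~\ref{sec:bound} recalls the bound on the class, whose known proof is already very short. The main theorem is proved in Section~\ref{sec:main}. In Section~\ref{sec:ex} one lemma on wreath products supplies both finite and infinite perfect groups satisfying its hypothesis; this replaces the direct limit and the block matrix calculations of \cite[Sections~5--7]{KMR}. Section~\ref{sec:opt}, which is independent of Section~\ref{sec:main}, lowers the number of perfect factors from $2^d$ to the optimal $d+1$.

Our notation follows~\cite{KMR}. Thus $[n]:=\{1,\dots,n\}$ and $[x,y]:=x^{-1}y^{-1}xy$, longer commutators are left-normed, and $G=\gamma_1(G)\geq\gamma_2(G)\geq\cdots$ is the lower central series. For $N\unlhd G$ put $[G,\kN{0}{N}]:=G$ and $[G,\kN{k+1}{N}]:=\bigl[[G,\kN{k}{N}],N\bigr]$. It is convenient to set $\gamma_0(N):=G$ as well. Commuting $N\leq G$ and $[G,N]\leq N$ repeatedly with $N$ gives
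\begin{equation}\label{eq:chain}
\gamma_{k+1}(N)\leq [G,\kN{k}{N}]\leq\gamma_k(N)\qquad (k\geq 0).
\end{equation}

\section{The bound on the class}
\label{sec:bound}

The following argument is that of \cite[Section~2]{KMR}, whose Addendum traces it to Gorchakov; it also appears at the start of~\cite{Kh}.

\begin{thm}\label{thm:bound}
If $S$ is a subdirect product of perfect groups $G_1,\dots,G_n$, then every solvable quotient $Q$ of $S$ is nilpotent of class at most $n-1$.
\end{thm}

\begin{proof}
Let $\varphi\colon S\to Q$ be onto, and let $K_i$ be the kernel of $S\to G_i$. The group $Q/\varphi(K_i)$ is a quotient of both $Q$ and $G_i$, so it is solvable and perfect, hence trivial. Therefore
\[
\gamma_n(Q)=[\varphi(K_1),\dots,\varphi(K_n)]\leq\varphi(K_1\cap\dots\cap K_n)=1.\qedhere
\]
\end{proof}

The same display applies to arbitrary $G_i$ and $Q$ if $\ker\varphi$ is subdirect, since then too $\varphi(K_i)=Q$. This is \cite[Theorem~2.1]{KMR}.

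\section{A quotient of class $d$}
\label{sec:main}

Fix a group $G$, a normal subgroup $N$ and an integer $d\geq1$. Let $\P$ be the set of subsets of $[d]$. List its members as $A_1,\dots,A_r$, where $r=2^d$, in any order of non-decreasing size, for instance the short-lex order used in~\cite{KMR}. For $A\in\P$ let $\Delta_A\colon G\to G^{\P}$ be the homomorphism for which $\Delta_A(u)$ has entry $u$ at the coordinates $B\supseteq A$, and entry $1$ elsewhere. Comparing coordinates shows that
\begin{equation}\label{eq:comm}
[\Delta_A(u),\Delta_B(v)]=\Delta_{A\cup B}([u,v]).
\end{equation}
The main theorem concerns the set
\[
\Gamma_1(G,N):=\Delta_{A_1}\bigl(\gamma_{|A_1|}(N)\bigr)\cdots\Delta_{A_r}\bigl(\gamma_{|A_r|}(N)\bigr),
\]
whose first factor is the diagonal $\Delta_\emptyset(G)$. We work instead with the group
\[
S:=\bigl\langle \Delta_\emptyset(G),\Delta_{\{1\}}(N),\dots,\Delta_{\{d\}}(N)\bigr\rangle .
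\]
By~\eqref{eq:comm}, $S$ contains every factor of $\Gamma_1(G,N)$.

\begin{lem}\label{lem:normal}
Let $L_k:=\gamma_k(N)$ for all $k\geq0$, or let $L_k:=[G,\kN{k}{N}]$ for all $k\geq0$. Then for each $j\in[r]$ the product
\[
T_j:=\Delta_{A_j}(L_{|A_j|})\cdots\Delta_{A_r}(L_{|A_r|})
\]
is a normal subgroup of $S$.
\end{lem}

\begin{proof}
In both cases $L_k\unlhd G$ and $[L_k,N]\leq L_{k+1}$, and $T_j\subseteq S$ by~\eqref{eq:chain}. We use downward induction on $j$, starting from $T_{r+1}:=1$. Put $A:=A_j$ and $L:=L_{|A|}$. As $T_{j+1}\unlhd S$, the set $T_j=\Delta_A(L)T_{j+1}$ is a subgroup. By~\eqref{eq:comm}, $\Delta_A(L)$ is normalized by $\Delta_\emptyset(G)$, and by $\Delta_{\{i\}}(N)$ for $i\in A$. If $i\notin A$, then $A\cup\{i\}$ comes after $A$ in the list, so
\[
[\Delta_A(L),\Delta_{\{i\}}(N)]\leq\Delta_{A\cup\{i\}}(L_{|A|+1})\leq T_{j+1}.
\]
Thus the generators of $S$ normalize $T_j$.
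\end{proof}

Here is \cite[Theorem~4.2]{KMR}, without its assumption that $G$ is perfect.

\begin{thm}\label{thm:main}
If $N\unlhd G$ and $\gamma_d(N)>[G,\kN{d}{N}]$, then $\Gamma_1(G,N)$ is a subdirect subgroup of $G^{2^d}$ with a nilpotent quotient of class exactly $d$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:normal} with $L_k=\gamma_k(N)$, the set $\Gamma_1(G,N)$ is a subgroup of $S$. It contains the generators of $S$, so it equals $S$. It is subdirect because it contains the diagonal.

Now take $L_k=[G,\kN{k}{N}]$ and $T:=T_1\unlhd S$. As $T$ contains the diagonal, $S/T$ is generated by the images of the elements $\Delta_{\{i\}}(x)$ with $i\in[d]$, $x\in N$. By~\eqref{eq:comm} and~\eqref{eq:chain}, a commutator of $d+1$ such elements has the form $\Delta_A(v)$ with $v\in\gamma_{d+1}(N)\leq L_d\leq L_{|A|}$, and so lies in $T$. Hence $S/T$ is nilpotent of class at most $d$.

Finally, choose $u\in\gamma_d(N)\setminus L_d$. By~\eqref{eq:comm},
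\[
z:=\Delta_{[d]}(u)\in[\Delta_{\{1\}}(N),\dots,\Delta_{\{d\}}(N)]\leq\gamma_d(S).
\]
Suppose that $z\in T$, say $z=\Delta_{A_1}(u_1)\cdots\Delta_{A_r}(u_r)$ with $u_j\in L_{|A_j|}$. Take the least $j$ with $u_j\neq1$. No later set in the list is contained in $A_j$, so the entry of $z$ at $A_j$ is $u_j$. But the only non-trivial entry of $z$ is $u$, at $[d]$. Thus $A_j=[d]$ and $u=u_j\in L_d$, a contradiction. So $\gamma_d(S)\not\leq T$, and $S/T$ has class $d$.
\end{proof}

\begin{rem}
By~\eqref{eq:comm}, each factor of $T$ is obtained from the diagonal by taking commutators with subgroups $\Delta_{\{i\}}(N)$. So $T$ is the normal closure of the diagonal in $S$. If $G$ is perfect, it follows that $T=\gamma_{d+1}(S)$, and our quotient is the one found in~\cite{KMR}.
\end{rem}

\begin{rem}
The two products used above are the groups $\Gamma_1$ and $\Gamma_{d+1}$ of~\cite{KMR}. The first is also the Host--Kra cube group of the filtration $G\geq N\geq\gamma_2(N)\geq\cdots$. Factoring cube groups along an ordered list of faces, and reading off the factors one coordinate at a time, are standard techniques; see \cite[Lemma~6.4]{GT} and \cite[Lemma~2.2.5]{Ca}.
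\end{rem}

\section{Finite and infinite examples}
\label{sec:ex}

We use a familiar way of making perfect groups from wreath products. Let $U$ be a group, and let $m\geq5$ be an integer with $u^m\in U'$ for all $u\in U$. In
\[
W:=U\wr\Alt(m)=U^m\rtimes\Alt(m),
\]
write $\delta(u):=(u,\dots,u)\in U^m$. Let $G$ be the normal closure of $\Alt(m)$ in $W$, and put $N:=\delta(U)\,(U')^m$.

\begin{lem}\label{lem:wreath}
These groups have the following properties.
\begin{enumerate}
\item\label{it:perfect} $G$ is perfect.
\item\label{it:normal} $N\unlhd G$.
\item\label{it:strict} If $\gamma_d(U)>\gamma_{d+1}(U)$, then $\gamma_d(N)>[G,\kN{d}{N}]$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:perfect} The group $G$ is generated by conjugates of the perfect group $\Alt(m)$.

\eqref{it:normal} Let $u_{(i)}\in U^m$ have entry $u$ in place $i$ and $1$ elsewhere. The elements $u_{(1)},\dots,u_{(m)}$ are conjugate under $\Alt(m)$, hence congruent modulo $G$. So modulo $G$ we have, for $u,v\in U$ and $j\neq i$,
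\[
[u,v]_{(i)}\equiv[u_{(i)},v_{(j)}]=1
\qquad\text{and}\qquad
\delta(u)\equiv(u^m)_{(1)}.
\]
As $u^m\in U'$, this gives $N\leq G$. The image of $\delta(U)$ in $W/(U')^m=(U/U')\wr\Alt(m)$ is central. Hence $[G,N]\leq(U')^m\leq N$.

\eqref{it:strict} From $[G,N]\leq(U')^m$ and $N\leq U^m$ we get $[G,\kN{d}{N}]\leq\gamma_{d+1}(U)^m$. On the other hand $\gamma_d(N)$ contains $\delta(\gamma_d(U))$, which does not lie in $\gamma_{d+1}(U)^m$. So the second inclusion in~\eqref{eq:chain} is strict for $k=d$.
\end{proof}

\begin{cor}\label{cor:ex}
For each $d\geq1$ there is a finite perfect group $G$ such that some subdirect subgroup of $G^{2^d}$ has a nilpotent quotient of class $d$. There is also an infinite perfect group $G$ that has this property for all $d$ at once.
\end{cor}

\begin{proof}
Take $m=6$, and let $U$ be dihedral, with rotation subgroup $\langle a\rangle$ of order $2^d$ in the first case and infinite in the second. Then $U/U'$ has exponent $2$, and $\gamma_k(U)=\langle a^{2^{k-1}}\rangle$ for $k\geq2$. So $\gamma_d(U)>\gamma_{d+1}(U)$, and Lemma~\ref{lem:wreath} and Theorem~\ref{thm:main} apply.
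\end{proof}

The infinite group $G$ has finite index in $W$, since it contains $(U')^m$. It is therefore finitely generated and virtually abelian.

\section{An example with the fewest factors}
\label{sec:opt}

In this section we show that the bound in Theorem~\ref{thm:bound} is attained for every $n\geq 2$.

\begin{thm}\label{thm:opt}
For every $n\geq2$ there is a finite perfect group $G$ such that some subdirect subgroup of $G^n$ has a nilpotent quotient of class $n-1$.
\end{thm}

\begin{proof}
Choose a prime $p\geq\max(n,5)$ and distinct $a_1,\dots,a_n\in\F_p$. Let $U$ be the group of upper unitriangular $n\times n$ matrices over $\F_p$. It has class $n-1$, and $U/U'$ has exponent $p$. Let $G\leq U\wr\Alt(p)$ be the group of Section~\ref{sec:ex} for $m=p$. By Lemma~\ref{lem:wreath}, $G$ is perfect and contains $\delta(U)$.

Let $R\geq U$ consist of the upper unitriangular $n\times n$ matrices over $\F_p[t]$ whose $(i,j)$ entry has degree at most $j-i$ for all $i<j$. This set is finite and closed under products, so it is a group. There are two kinds of homomorphism $R\to U$.
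\begin{itemize}
\item For $k\in[n]$, let $\varepsilon_k$ substitute $a_k$ for $t$. Each $\varepsilon_k$ is the identity on $U$. All degrees are less than $n$, so $(\varepsilon_1,\dots,\varepsilon_n)$ is injective.
\item Let $\lambda$ replace the $(i,j)$ entry, for $i\leq j$, by its coefficient of $t^{j-i}$. The degree bounds make $\lambda$ multiplicative. It is onto, and $\lambda(U)=1$.
\end{itemize}
Extend these maps to homomorphisms $R\wr\Alt(p)\to U\wr\Alt(p)$, acting coordinatewise on $R^p$ and as the identity on $\Alt(p)$. The extension of $(\varepsilon_1,\dots,\varepsilon_n)$ is still injective. With $\delta(R)$ the diagonal of $R^p$, put
\[
S:=\langle G,\delta(R)\rangle\leq R\wr\Alt(p).
\]
Then $\varepsilon_k(S)=\langle G,\delta(U)\rangle=G$ for every $k$, so $S$ embeds in $G^n$ as a subdirect subgroup. Moreover $\lambda(S)=\langle\Alt(p),\delta(U)\rangle\cong\Alt(p)\times U$. Hence $U$ is a quotient of $S$.
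\end{proof}

\begin{rem}
In the situation behind Holt's question, automorphisms of $S$ permute the factors transitively; see \cite[Section~1]{KMR}. This can be arranged here. Take $p\equiv1\pmod n$ and $a_k:=\zeta^k$, where $\zeta\in\F_p^\times$ has order $n$. The substitution $t\mapsto\zeta t$ fixes $G$ and preserves $\delta(R)$. So it induces an automorphism of $S$, and this shifts the $n$ coordinates cyclically.
\end{rem}

\begin{rem}
The pair $\ker\lambda\unlhd R\leq U^n$ is an example with nilpotent factors, and the existence of such pairs is Gorchakov's result~\cite{Go}. Controlling a subdirect product through polynomials of bounded degree is an idea used for free factors by Bridson, Howie, Miller and Short \cite[Section~4]{BHMS}. The step added here is the passage to perfect factors with no increase in their number.
\end{rem}

\end{document}
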